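\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Dense flag $3$-manifolds are joins]{Dense flag $3$-manifolds are joins:\\ a short proof for every number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamaszek and Hladk\'y proved that, for sufficiently large $n$, a flag triangulation of a closed $3$-manifold with $n$ vertices and more than $(n^2+2n+17)/4$ edges is a join of two polygons. We give a short elementary proof, by counting from a vertex of maximum degree. The proof works for every $n$, so it settles in full Gal's conjecture on the face numbers of flag $3$-spheres.
\end{abstract}

\maketitle

\section{Introduction}

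A simplicial complex is \emph{flag} if every clique of its graph is a face. We write $f_i$ for the number of $i$-dimensional faces.

\begin{theorem}\label{thm:main}
Let $M$ be a flag triangulation of a closed $3$-manifold with $n$ vertices. If
\[
f_1>\tfrac14(n^2+2n+17),
\]
then $M$ is a join of two polygons.
\end{theorem}

\subsection*{Previous results}
Gal conjectured this statement for flag $3$-spheres \cite[Conjecture 3.2.2]{Gal}. Murai and Nevo \cite{MN} treated order complexes. Adamaszek and Hladk\'y \cite{AH} proved Theorem~\ref{thm:main} for $n\ge n_0$, where $n_0$ is an unspecified large constant. They apply the Erd\H{o}s--Simonovits supersaturation theorem, use a stability argument to reduce to two cycles and at most two exceptional vertices, and finish with a long analysis of the exceptional configurations.

Shorter arguments are known for weaker statements. Zheng \cite{Z1} showed, for every $n$, that the balanced join of two polygons is the unique maximizer of $f_1$. In \cite{Z2} she showed that a flag $3$-manifold within $bn$ edges of the maximum is a join, for a small constant $b>0$. The threshold in Theorem~\ref{thm:main} lies about $n/2$ below the maximum. To our knowledge, the proof in \cite{AH} is the only earlier one that reaches it, and the case $n<n_0$ was open.

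\subsection*{What is new}
We prove Theorem~\ref{thm:main} by a direct count, with no supersaturation, stability argument or asymptotic estimate, and we remove the hypothesis $n\ge n_0$. The proof occupies Sections~\ref{sec:count} and~\ref{sec:triangle}. It uses no result from the papers above.

The idea of splitting the vertices into the neighbours and non-neighbours of a vertex of maximum degree goes back to a classical proof of Mantel's theorem. Zheng \cite[Section 3]{Z1} applied it to flag manifolds, and Step~1 below is close to her analysis of the extremal case. Our contribution is a dichotomy. If the non-neighbours span no triangle, we can count the tetrahedra exactly. If they span a triangle, that one triangle forces enough missing edges (Proposition~\ref{prop:missing}).

\subsection*{Standard facts}
We do not assume that $M$ is connected. Besides the Jordan curve theorem, we use only the following.
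\begin{itemize}
\item The link of a vertex $x$ of degree $d(x)$ is a $2$-sphere with $3d(x)-6$ edges and $2d(x)-4$ triangles. The link of an edge is a cycle. Each triangle lies in exactly two tetrahedra. Together with $\chi(M)=0$, the last fact gives $f_3=f_1-n$.
\item Since $M$ is flag, the link of a face is the subcomplex induced on its common neighbours. So each triangle has exactly two common neighbours, each edge link is an induced cycle of length at least $4$, and no vertex link contains a $K_4$.
\item A triangulated $2$-sphere has no proper subcomplex that is a $2$-sphere. Its graph stays connected when at most two vertices are deleted.
\end{itemize}

\section{The count}\label{sec:count}

Suppose that $M$ is not a join of two polygons. Since $f_3=f_1-n$, we must prove
\begin{equation}\label{eq:goal}
f_3\le \tfrac14(n-1)^2+4 .
\end{equation}
In each case we use the fact that two numbers with sum $n-1$ have product at most $\frac14(n-1)^2$. Let $\Delta$ be the maximum degree of $M$.

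\subsection*{Step 1: long edge links}
Suppose that some edge has a link $C$ of length $c\ge\Delta-2$. Let $U\neq\emptyset$ be the set of vertices adjacent to all of $C$. For $u\in U$, the cycle $C$ lies in the sphere $\lk u$. As $C$ is induced and $c\ge4$, there is a vertex on each side of it. Since $d(u)\le\Delta\le c+2$, there is exactly one on each side. Hence $c=\Delta-2$, and $\lk u$ is the suspension of $C$, with both apexes in $U$.

Thus $U$ induces a $2$-regular graph, which contains a cycle $C'$. Every vertex link of the subcomplex $C*C'$ is a $2$-sphere, and so equals the corresponding link in $M$. Therefore $C*C'$ is a connected component of $M$. As $M$ is not a join of two polygons, there are other components, with $\ell\ge2$ vertices in total. They contain at most $\ell\Delta/2-\ell=c\ell/2$ tetrahedra. Hence
\[
f_3\le c\,(|C'|+\ell/2)\le c\,(n-1-c),
\]
and \eqref{eq:goal} holds. From now on we assume that \emph{every edge link has length at most $\Delta-3$.}

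\subsection*{Step 2: a vertex of maximum degree}
Fix a vertex $v$ of degree $\Delta$. Let $S=\lk v$; we also write $S$ for the vertex set of this sphere. Let $W$ be the set of vertices outside $S\cup\{v\}$. Put $k=|W|$, so that $\Delta+k=n-1$, and let $e(W)$ be the number of edges inside $W$.

The link of a vertex $x$ in $S$ is the link of the edge $vx$ in $M$. Therefore
\begin{equation}\label{eq:deg}
\text{every vertex of $S$ has between $4$ and $\Delta-3$ neighbours in $S$.}
\end{equation}
In particular, every vertex of $S$ is non-adjacent to at least two other vertices of $S$.

There are $4\Delta-6$ edges inside $S\cup\{v\}$, and $\sum_{w\in W}d(w)-e(W)$ edges meeting $W$. So
\begin{equation}\label{eq:basic}
f_3=f_1-n=3\Delta-7-k+\sum_{w\in W}d(w)-e(W).
\end{equation}

\subsection*{Step 3: $W$ contains no triangle}
There are $2\Delta-4$ tetrahedra containing $v$. Each triangle of $S$ lies in one further tetrahedron, whose fourth vertex is in $W$. So $2\Delta-4$ tetrahedra have exactly one vertex in $W$. All the remaining tetrahedra, say $t$ of them, have exactly two vertices in $W$. Hence
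\[
f_3=4\Delta-8+t,\qquad \sum_{w\in W}\bigl(2d(w)-4\bigr)=2\Delta-4+2t .
\]
Substituting these into \eqref{eq:basic} gives $e(W)=k-1$. Each edge lies in at most $\Delta-3$ tetrahedra, so $t\le(\Delta-3)(k-1)$ and
\[
f_3\le 4\Delta-8+(\Delta-3)(k-1)=(\Delta-3)(k+3)+4 .
\]
This gives \eqref{eq:goal}.

\subsection*{Step 4: $W$ contains a triangle}
For $w\in W$, let $Z_w$ be the set of vertices of $S$ that are not adjacent to $w$. Then $N=\sum_{w\in W}|Z_w|$ is the number of missing edges between $S$ and $W$. In Section~\ref{sec:triangle} we prove the following.

\begin{proposition}\label{prop:missing}
If \eqref{eq:deg} holds and $W$ contains a triangle, then $N\ge\Delta+3k-10$.
\end{proposition}

We have $\sum_{w\in W}d(w)-2e(W)=k\Delta-N$ and $\sum_{w\in W}d(w)\le k\Delta$. Averaging the two gives $\sum_{w\in W}d(w)-e(W)\le k\Delta-N/2$. By \eqref{eq:basic} and the proposition,
\[
f_3\le 3\Delta-7-k+k\Delta-\tfrac12(\Delta+3k-10)
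=\bigl(\Delta-\tfrac52\bigr)\bigl(k+\tfrac52\bigr)+\tfrac{17}{4}.
\]
Thus $4f_3\le(n-1)^2+17$. The right-hand side is $1$ or $2$ modulo $4$, so the inequality is strict, and \eqref{eq:goal} follows. It remains to prove the proposition.

\section{A triangle forces many missing edges}\label{sec:triangle}

The idea is that a triangle in $W$ contributes at least about $\Delta$ to $N$, and every other vertex of $W$ can be made to account for $3$. Only one kind of vertex needs care, and we deal with it first.

A set $Z\subseteq S$ \emph{dominates} $S$ if every vertex of $S$ lies in $Z$ or has a neighbour in $Z$. Call $w\in W$ \emph{tight} if $|Z_w|=2$ and $Z_w$ dominates $S$.

Write $S-Y$ for the complex obtained from $S$ by deleting a set $Y$ of vertices. Call $Y\subseteq S$ a \emph{rival} of $w\in W$ if there is a clique $Q\subseteq W\setminus\{w\}$ such that the two ends of every edge of $S-Y$ have a common neighbour in $Q$. For example, $Z_u$ is a rival of $w$ for every $u\in W\setminus\{w\}$: take $Q=\{u\}$.

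\begin{lemma}\label{lem:rival}
A rival of a tight vertex has at least two elements. A common rival of two distinct tight vertices has at least three elements.
\end{lemma}

\begin{proof}
Let $w$ be tight, with $Z_w=\{z,z'\}$, and let $Y$ be a rival of $w$ with clique $Q$. We begin with two observations.
\begin{enumerate}
\item[(i)] \emph{$Y$ meets every edge $xy$ of $S-Z_w$ whose ends have no common neighbour in $Z_w$.}

Indeed, the two common neighbours $a,b$ of $x$ and $y$ in $S$ are adjacent to $w$. So the link of $xy$ in $M$ contains the cycle $vawb$, and hence equals it. Thus $x$ and $y$ have no common neighbour in $Q$.
\item[(ii)] \emph{$Y$ meets every triangle of $S-Z_w$.}

Indeed, $S$ has no $K_4$, so each of $z,z'$ is adjacent to both ends of at most one edge of the triangle. Apply (i) to a remaining edge.
\end{enumerate}
Now assume that $|Y|\le2$.

\smallskip
\emph{Case A: $z$ and $z'$ are not adjacent. We show that $|Y|=2$ and $Y$ does not dominate $S$.}

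By \eqref{eq:deg}, at most $2\Delta-6$ of the $2\Delta-4$ triangles of $S$ meet $Z_w$. So $Y\ne Z_w$ by (ii), and we may assume $z\notin Y$.

Suppose that some other vertex of $S-Y$ is not adjacent to $z$. Since $S-Y$ is connected, it then contains an induced path $zxy$. Let $a,b$ be the common neighbours of $z$ and $x$ in $S$. The vertices $x,a,b$ are neighbours of $z$, so they lie outside $Z_w$ and are adjacent to $w$. Consider the $2$-sphere $\lk_M x$. In it, the neighbours $a,z,b,y$ of $v$ occur in this cyclic order around $v$, so the cycle $vawb$ separates $z$ from $y$. But $zx$ and $xy$ are edges of $S-Y$, so in $\lk_M x$ both $z$ and $y$ have a neighbour in the clique $Q$. This gives a path from $z$ to $y$ that avoids the cycle, a contradiction.

Hence $Y$ contains all vertices of $S\setminus\{z\}$ that are not adjacent to $z$. There are at least two of these, so $|Y|=2$ and $Y$ contains neither $z$ nor a neighbour of $z$.

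\smallskip
\emph{Case B: $z$ and $z'$ are adjacent. We show that $|Y|=2$ and $Y$ is disjoint from the two triangles $zz'p$ and $zz'q$ of $S$ that contain $zz'$.}

The links of $z$ and $z'$ in $S$ are induced cycles
\[
z',p,x_1,\dots,x_r,q\qquad\text{and}\qquad z,p,y_1,\dots,y_s,q .
\]
Together they contain every vertex of $S$, because $Z_w$ dominates $S$. So the $x_i$ are exactly the non-neighbours of $z'$ in $S$, and the $y_j$ are exactly the non-neighbours of $z$. In particular $r,s\ge2$.

The link of $p$ in $S$ is a cycle whose only vertices are $x_1,z,z',y_1$. Hence $x_1y_1$ is an edge, and likewise $x_ry_s$ is an edge. These two edges are disjoint, and $Y$ meets both by (i). So $Y$ consists of one end of each, and it avoids $z,z',p,q$.

\smallskip
The two cases prove the first assertion. For the second, suppose that $Y$, still of size at most $2$, is also a rival of a tight vertex $u\ne w$. The set $Z_u$ is a rival of $w$ of size $2$ that dominates $S$, so $w$ falls under Case~B. Applying Case~B to both $Z_u$ and $Y$, we see that the triangle $zz'p$ is disjoint from $Z_u$ and from $Y$. This contradicts (ii) for $u$.
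\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:missing}]
Fix a triangle $\tau\subseteq W$. Let $A$, $B$ and $B_0$ be the sets of vertices of $S$ that have, respectively, three neighbours, at most one neighbour, and no neighbour in $\tau$. Then $|A|\le2$, and
\begin{equation}\label{eq:tau}
\sum_{w\in\tau}|Z_w|=\Delta-|A|+|B|+|B_0| .
\end{equation}

For $w\in W\setminus\tau$, let $P_w$ be the set of vertices of $S$ that neither lie in $Z_w$ nor have a neighbour in $Z_w$. If $x\in P_w$, then $\lk_M x$ contains the suspension of $\lk_S x$ with apexes $v$ and $w$, and hence equals it. So $w$ is the only neighbour of $x$ in $W$. Thus the sets $P_w$ are pairwise disjoint subsets of $B_0$.

If $|Z_w|=0$ then $P_w=S$, and if $|Z_w|=1$ then $|P_w|\ge2$ by \eqref{eq:deg}. So $|Z_w|+|P_w|\ge3$ unless $w$ is tight, in which case this sum is $2$. Let $j$ be the number of tight vertices in $W\setminus\tau$. Then
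\begin{equation}\label{eq:rest}
\sum_{w\in W\setminus\tau}|Z_w|\ge 3(k-3)-|B_0|-j .
\end{equation}
Adding \eqref{eq:tau} and \eqref{eq:rest} gives $N\ge\Delta+3k-9+|B|-|A|-j$. So it suffices to show that
\begin{equation}\label{eq:last}
|B|-|A|\ge j-1 .
\end{equation}

Suppose that $j\ge1$. If there were three tight vertices $w,w',u$, then $Z_u$ would be a common rival of $w$ and $w'$ of size $2$. So $j\le2$ by Lemma~\ref{lem:rival}. Every vertex of $S-B$ has at least two neighbours in $\tau$, so any two such vertices have a common neighbour in $\tau$. Hence $B$ is a rival of every vertex of $W\setminus\tau$. Lemma~\ref{lem:rival} now gives $|B|\ge j+1$, and \eqref{eq:last} follows.

Suppose that $j=0$. Then \eqref{eq:last} can fail only if $|A|=2$ and $B=\emptyset$. In that case take $p\in A$. Every neighbour of $p$ in $S$ is a common neighbour of one of the three triangles formed by $p$ and an edge of $\tau$. Each of these triangles has only one common neighbour outside $\tau$. So $p$ has at most three neighbours in $S$, contrary to \eqref{eq:deg}.
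\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Sharpness and face numbers}

The following known example (see \cite{AH,Z2}) shows that the threshold is sharp for every $n\ge11$. Take the join of polygons of lengths $\lfloor (n-1)/2\rfloor$ and $\lceil (n-1)/2\rceil$, and subdivide an edge between the two polygons. The result is a flag $3$-sphere with $f_3=\lfloor (n-1)^2/4\rfloor+4$ and with a vertex of degree $6$. A flag join of two polygons with a vertex of degree $6$ has only $4(n-4)$ tetrahedra, so this sphere is not such a join.

Finally, the $f$-vector of a closed $3$-manifold is determined by $\gamma_1=n-8$ and $\gamma_2=f_1-5n+16$. Removing $n_0$ gives the complete classification that Gal predicted.

\begin{corollary}
A pair of integers $(\gamma_1,\gamma_2)$ is realized by a flag triangulation of $S^3$ if and only if
\begin{itemize}
\item $\gamma_1\ge0$ and $0\le\gamma_2\le\frac14(\gamma_1-1)^2$, or
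\item $(\gamma_1,\gamma_2)=(a+b,ab)$ for some integers $a,b\ge0$.
\end{itemize}
The same holds for flag $3$-dimensional Gorenstein$^*$ complexes.
\end{corollary}

\begin{proof}
Gal realized all pairs of the first kind by flag $3$-spheres \cite[Section 3.2]{Gal}. The join of an $(a+4)$-gon and a $(b+4)$-gon realizes $(a+b,ab)$.

Conversely, a flag $3$-dimensional Gorenstein$^*$ complex, and in particular a flag $3$-sphere, satisfies $\gamma_1,\gamma_2\ge0$. This is \cite[Corollary 2.2.3]{Gal}, which rests on the Davis--Okun theorem \cite{DO}. Such a complex is a closed $3$-manifold, because its vertex links are $2$-spheres. The inequality $\gamma_2>\frac14(\gamma_1-1)^2$ is exactly the hypothesis of Theorem~\ref{thm:main}, so it forces the complex to be a join of two polygons.
\end{proof}

\end{document}
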